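\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\textnormal{\texttt{vol}}}
\newcommand{\Cyl}{\textnormal{\texttt{Cyl}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Multidimensional Binary Search by Counting Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multidimensional binary search, a player guesses the dot products of a hidden vector with adversarial directions and learns only whether each guess was high or low. Lobel, Paes Leme and Vladu proved that their Projected Volume algorithm errs by more than $\epsilon$ at most $O(d\log(d/\epsilon))$ times. We give a one-page proof of this theorem for the unmodified algorithm, with Gr\"unbaum's theorem as its only outside ingredient. The proof counts the grid cells that meet the projected knowledge set. This number never increases, and a single inclusion between convex sets shows that every mistake removes a tenth of it. If one is free to change the algorithm, the same idea proves the bound in a few lines, and it also gives a deterministic algorithm that runs in time polynomial in $d$ and $\log(1/\epsilon)$.
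\end{abstract}

\section{Introduction}

The analysis of ordinary binary search is a counting argument. Divide $[0,1]$ into cells of length $\epsilon$. Each comparison rules out about half of the cells that remain, and the cell containing the target is never ruled out.

Lobel, Paes Leme and Vladu \cite{LPV} studied the problem in which the target is a vector $\theta$ in the unit ball of $\R^d$. An adversary presents unit vectors $u_t$ one at a time. The player guesses $u_t^\top\theta$ and is told on which side of the truth the guess fell. A guess that is off by more than $\epsilon$ is a mistake, but the player is not told which guesses were mistakes. In feature-based pricing, $u_t$ describes a product, the guess is a price, and the feedback is whether the product sold. In personalized medicine, $u_t$ describes a patient and the guess is a dose.

Cohen, Lobel and Paes Leme \cite{CLP} used the ellipsoid method to obtain a bound of $O(d^2\log(d/\epsilon))$ mistakes. The main theorem of \cite{LPV} improves this to $O(d\log(d/\epsilon))$, which is nearly optimal, by means of the Projected Volume algorithm. This algorithm sets aside the directions in which $\theta$ is already well determined, and cuts through the centroid of the candidates projected onto the other directions. Its analysis tracks the volume of that projection, which can jump upward when a direction is set aside. Controlling the cuts and the jumps takes three new variants of Gr\"unbaum's theorem (directional, approximate and projected), a cylindrification lemma, and a lower bound on the volume. These rest on the theorems of Gr\"unbaum, Brunn and John.

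\vspace{.2cm}
\noindent\textbf{Our Contributions:} We prove the same theorem, for the same algorithm, by a counting argument (Theorem~\ref{thm:main}). Our potential is the number of cells of a fine grid that meet the projected set. We choose the axes of the grid in hindsight, along the directions that the algorithm sets aside. Setting a direction aside then only merges cells, so there are no jumps to control. The potential is a positive integer, so it needs no separate lower bound.

It remains to show that a mistake removes a constant fraction of the cells. This is Lemma~\ref{lem:thick}, the only lemma in the proof. It follows from Gr\"unbaum's theorem and the identity $\alpha P+\beta P=(\alpha+\beta)P$, valid for convex $P$ and $\alpha,\beta\ge0$. The proof has explicit constants, allows a larger threshold than the original, and applies unchanged to the polynomial time variant of Projected Volume.

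The main proof is complete at the end of Section~\ref{sec:analysis}. The later sections are for a reader who wants the mistake bound from any algorithm. Theorem~\ref{thm:slack} obtains it in one paragraph, without even Gr\"unbaum's theorem. Theorem~\ref{thm:poly} obtains it deterministically in time polynomial in $d$ and $\log(1/\epsilon)$. The implementation in \cite{LPV} is randomized and takes time $(d/\epsilon)^{O(1)}$.

\vspace{.2cm}
\noindent\textbf{Relation to Other Short Proofs:} The short proofs of this bound that we know of concern other algorithms, and so do not prove the theorem about Projected Volume. The closest is due to Liu, Paes Leme and Schneider \cite{LPS}. They bisect the $r$-neighborhood of the knowledge set and use its volume, the Steiner potential, to measure progress; Gollapudi et al.\ \cite{GGK} give a centroid version. At a single scale this yields $O(d\log(d/\epsilon))$ mistakes. That proof bounds a slab around the cut by comparing a largest cross-section with two cones, and the implementation estimates volumes by random walks. Our Theorems~\ref{thm:slack} and~\ref{thm:poly} need neither step. Paes Leme, Podimata and Schneider \cite{PPS} obtain the sharper bound $O(d\log(1/\epsilon))$ by a short reweighting argument, but the running time of their algorithm is exponential in $d$. Cosson et al.\ \cite{CFG} recently bounded a different objective, the expected total absolute error, by $O(\sqrt d)$.

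Several of our ingredients are borrowed. Measuring a thickened set comes from \cite{LPS}, and our cell count is a discrete, projected relative of the Steiner potential. The same paper counts net points that satisfy the feedback up to a margin, and Theorem~\ref{thm:slack} uses such a margin. Relaxed cuts also appear in \cite{GLS,CLP}. Shrinking a convex set toward one of its points is a standard step in the analysis of the center of gravity method \cite{Nem}. Theorem~\ref{thm:poly} uses the inscribed ellipsoids of Tarasov, Khachiyan and Erlikh \cite{TKE}. What we add is the grid chosen in hindsight, and the use of one shrinking map to absorb all the errors of a cut at once.

\section{The Model}

Let $B$ be the Euclidean unit ball of $\R^d$ and let $0<\epsilon\le 1/2$. Nature fixes $\theta\in B$. In each period $t=0,1,2,\dots$ it reveals a unit vector $u_t$, which may depend on the past. The player guesses $x_t\in\R$ and learns whether $x_t\le u_t^\top\theta$. The \emph{regret} is the total number of \emph{mistakes}, that is, of periods with $|x_t-u_t^\top\theta|>\epsilon$.

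We record the feedback as an affine function, known to the player at the end of the period:
\[
f_t(y)=\begin{cases} u_t^\top y-x_t & \text{if } x_t\le u_t^\top\theta,\\ x_t-u_t^\top y & \text{otherwise.}\end{cases}
\]
Thus $f_t(\theta)\ge0$ always, and period $t$ is a mistake exactly when $f_t(\theta)>\epsilon$.

The width of a compact set $K$ along a unit vector $v$ is $w(K,v)=\max_{y,y'\in K}v^\top(y-y')$. Sums of sets are Minkowski sums, and logarithms are natural. When we work inside a subspace, $\vol$ denotes volume in that subspace.

\section{The Projected Volume Algorithm}\label{sec:algorithm}

We recall the algorithm of \cite{LPV}. It has a threshold $\delta>0$ and keeps a \emph{knowledge set} $K_t$ and an orthonormal set $S_t$ of \emph{small directions}. Initially $K_0=B$ and $S_0=\varnothing$. Let $L_t$ be the orthogonal complement of $S_t$, let $\Pi_t$ be the orthogonal projection onto $L_t$, and put $P_t=\Pi_tK_t$. The \emph{cylindrification} of $K_t$ is
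\[
\Cyl(K_t,S_t)=P_t+\sum_{s\in S_t}\{(s^\top y)\,s:\ y\in K_t\}.
\]
In period $t$ the algorithm does the following.
\begin{enumerate}
\item It guesses $x_t=u_t^\top z_t$, where $z_t$ is the centroid of $\Cyl(K_t,S_t)$, taken in its affine hull.
\item It sets $K_{t+1}=K_t\cap\{f_t\ge0\}$.
\item While some unit vector $v$ orthogonal to the current small directions has $w(K_{t+1},v)\le\delta$, it adds $v$ to them. The result is $S_{t+1}$.
\end{enumerate}

The following statement contains the main theorem of \cite{LPV} (Theorem 4.3 of the arXiv version).

\begin{theorem}\label{thm:main}
For every $0<\delta\le\epsilon/(5d^{3/2})$, the regret of the Projected Volume algorithm is at most
\[
10\,d\log\frac{96\,d^2}{\epsilon\delta}.
\]
In particular, with the threshold $\delta=\epsilon^2/(16d(d+1)^2)$ of \cite{LPV}, the regret is $O(d\log(d/\epsilon))$.
\end{theorem}

The sets $K_t$ are compact and convex, they decrease, and they contain $\theta$. We need two more facts, both read off from the description above. First, by the stopping rule in item 3, the projection is wide:
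\begin{equation}\label{eq:wide}
w(P_t,v)=w(K_t,v)\ge\delta\qquad\text{for every unit vector } v\in L_t.
\end{equation}
Second, the cylindrification is the product of $P_t$ and a box with sides at most $\delta$. So $z_t$ is the centroid $c_t$ of $P_t$ plus the center of the box. For $y\in K_t$, the component of $y-z_t$ orthogonal to $L_t$ therefore has length at most $\sqrt d\,\delta/2\le\epsilon/(10d)$, which gives
\begin{equation}\label{eq:central}
\bigl|(u_t^\top y-x_t)-u_t^\top(\Pi_ty-c_t)\bigr|\le\frac{\epsilon}{10d}\qquad\text{for every } y\in K_t.
\end{equation}
In words, the cut as seen in $L_t$ passes almost through the centroid of $P_t$.

\section{Convex Geometry Tools}

We use one classical result. A convex body is a compact convex set with nonempty interior.

\begin{theorem}[Gr\"unbaum \cite{Gru}]\label{thm:grunbaum}
If $P\subset\R^k$ is a convex body with centroid $0$ and $u\neq0$, then $P_+=\{y\in P: u^\top y\ge0\}$ satisfies $\vol(P_+)\le(1-1/e)\vol(P)$.
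\end{theorem}

The next lemma says that a constant fraction of the volume is still lost if the cut is slightly off center and the surviving part is thickened by a small cube. Put
\[
r=\frac{\epsilon\delta}{32d^2}.
\]

\begin{lemma}[Thickened Gr\"unbaum]\label{lem:thick}
Let $1\le k\le d$. Let $P\subset\R^k$ be a convex body with centroid $0$, diameter at most $2$, and width at least $\delta$ in every direction. Suppose that $\norm u\le1$ and that some $p\in P$ has $u^\top p\ge0.9\,\epsilon$. Then $A=\{y\in P: u^\top y\ge-\epsilon/(10d)\}$ satisfies
\[
\vol\bigl(A+[-r,r]^k\bigr)\le0.9\,\vol(P).
\]
\end{lemma}

\begin{proof}
The convex body $P-P$ has support function $w(P,\cdot)\ge\delta$ on the unit sphere, so it contains the ball of radius $\delta$ about $0$. Hence for each $i$ the body $P$ contains a segment $I_i$ of length $\delta$ parallel to the $i$-th axis. With $\eta=1/(4d)$ and $\lambda=\epsilon/(16d^2)$, we claim that
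\begin{equation}\label{eq:inclusion}
A+\eta p+\lambda(I_1+\dots+I_k)\ \subseteq\ (1+\eta+k\lambda)\,P_+ .
\end{equation}
By convexity, any point $y$ of the left side lies in $(1+\eta+k\lambda)P$. Points of $P$ have norm at most $2$, so it also satisfies
\[
u^\top y\ \ge\ -\frac{\epsilon}{10d}+0.9\,\epsilon\eta-2d\lambda\ =\ \frac\epsilon d\Bigl(-\frac1{10}+\frac9{40}-\frac18\Bigr)\ =\ 0 .
\]
This proves \eqref{eq:inclusion}. Since $\lambda\delta=2r$, its left side is a translate of $A+[-r,r]^k$. Since $\eta+k\lambda\le1/(3d)$, Theorem~\ref{thm:grunbaum} bounds the volume of its right side by $e^{1/3}(1-1/e)\vol(P)<0.9\,\vol(P)$.
\end{proof}

\section{Analysis of the Projected Volume Algorithm}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a run of the algorithm and extend $\bigcup_tS_t$ to an orthonormal basis of $\R^d$. In this basis, which only the analysis uses, every $L_t$ is a coordinate subspace. Partition each coordinate subspace of dimension $k$ into the \emph{cells} $r(m+[0,1)^k)$ with $m\in\mathbb Z^k$. The zero subspace is a single cell. Let $N_t$ be the number of cells of $L_t$ that meet $P_t$. Then $N_t\ge1$ because $\theta\in K_t$, and $N_0\le(2/r+2)^d\le(3/r)^d$.

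\emph{Step 1: the count never increases.} Let $N_t'$ be the number of cells of $L_t$ that meet the subset $\Pi_tK_{t+1}$ of $P_t$. The projection $\Pi_{t+1}$ maps this subset onto $P_{t+1}$, and it maps each cell of $L_t$ onto a cell of $L_{t+1}$. Hence $N_{t+1}\le N_t'\le N_t$.

\emph{Step 2: a mistake removes a tenth of the count.} Suppose that $f_t(\theta)>\epsilon$, and let $k=\dim L_t$. Put $P=P_t-c_t$, $p=\Pi_t\theta-c_t$, and $u=\pm\Pi_tu_t$, with the sign that $u_t$ has in $f_t$. By \eqref{eq:central} we have $u^\top p\ge0.9\,\epsilon$, which forces $k\ge1$. Together with \eqref{eq:wide} and $P_t\subseteq B$, this verifies the hypotheses of Lemma~\ref{lem:thick}. Since $f_t\ge0$ on $K_{t+1}$, \eqref{eq:central} also shows that $\Pi_tK_{t+1}-c_t$ lies in the set $A$ of that lemma.

The cells that meet a set $X\subseteq L_t$ cover $X$ and are contained in $X+[-r,r]^k$. Therefore
\[
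r^kN_t'\ \le\ \vol\bigl(\Pi_tK_{t+1}+[-r,r]^k\bigr)\ \le\ 0.9\,\vol(P_t)\ \le\ 0.9\,r^kN_t ,
\]
and so $N_{t+1}\le0.9\,N_t$.

If $R$ mistakes occur before period $T$, the two steps give $1\le N_T\le0.9^R(3/r)^d$. As $\log(10/9)>1/10$, we get $R\le10\,d\log(3/r)$ for every $T$. This is the stated bound.
\end{proof}

\section{Is Cylindrification Needed?}

Cutting through the centroid of $K_t$ itself can incur regret quadratic in $d$ \cite[Section 8]{LPV}, so some correction is necessary. The term $\eta p$ in \eqref{eq:inclusion} suggests a cheaper one than cylindrification. That term pays for a cut that is off center by about $\epsilon/d$, so we can afford to leave this much slack in every cut on purpose. A ball around $\theta$ then survives forever, and no direction ever becomes too thin.

Let $b=\epsilon/(2d)$ and $C_0=2B$. The \emph{Slack Median} algorithm guesses the value $x_t$ for which the hyperplane $\{y:u_t^\top y=x_t\}$ bisects the volume of $C_t$. It then sets $C_{t+1}=C_t\cap\{f_t\ge-b\}$.

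\begin{theorem}\label{thm:slack}
The regret of the Slack Median algorithm is at most $6\,d\log(4d/\epsilon)$.
\end{theorem}

\begin{proof}
The sets $C_t$ decrease, and they all contain $\theta+bB$ because $f_t(\theta)\ge0$. Let $\eta=1/(2d)$. In a mistake $\eta f_t(\theta)>b$, so the map $y\mapsto(y+\eta\theta)/(1+\eta)$ sends $C_{t+1}$ into $C_t\cap\{f_t\ge0\}$. Hence $\vol(C_{t+1})\le\frac12(1+\eta)^d\vol(C_t)\le\frac{\sqrt e}2\vol(C_t)$. After $R$ mistakes we have $b^d\le(\sqrt e/2)^R\,2^d$, and $\log(2/\sqrt e)>1/6$.
\end{proof}

\section{Computation}

\subsection{Approximate Centroids and Thin Directions}

The polynomial time variant of Projected Volume \cite[Section 9]{LPV} makes two changes. It computes $z_t$ only to within a distance $\rho$. It also stops adding small directions once it can certify that all remaining widths are at least $\delta'=\delta/(\sqrt d(d+1))$.

This variant needs no separate regret analysis. Property \eqref{eq:wide} holds with $\delta'$ in place of $\delta$. Property \eqref{eq:central} holds as long as $\sqrt d\,\delta/2+\rho\le\epsilon/(10d)$, which the parameters in \cite{LPV} satisfy. Section~\ref{sec:analysis} used the guesses and the threshold only through these two properties. So on every run in which the subroutines meet their guarantees, the regret is at most $10\,d\log(96d^2/(\epsilon\delta'))=O(d\log(d/\epsilon))$.

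\subsection{A Deterministic Polynomial Time Algorithm}

The proof of Theorem~\ref{thm:slack} also works with a measure of size that can be computed without sampling. For a convex body $C$, let $\mu(C)$ be the largest volume of an ellipsoid contained in $C$, divided by $\vol(B)$. Call an ellipsoid in $C$ \emph{nearly maximal} if it has at least $0.99$ times the largest volume. The next lemma is a form of the inequality of Tarasov, Khachiyan and Erlikh. For completeness we prove it in Appendix~\ref{app:tke}.

\begin{lemma}[\cite{TKE}]\label{lem:tke}
If the boundary of a closed halfspace $H$ passes through the center of a nearly maximal ellipsoid in $C$, then $\mu(C\cap H)\le0.9\,\mu(C)$.
\end{lemma}

We use two standard subroutines. Let $C\subseteq[-2,2]^d$ be a polytope that is given by $m$ inequalities and contains a ball of radius $b<1$. The ellipsoid method finds a point of $C$ that maximizes a given linear function of norm $1$ up to additive error $b$ \cite{GLS}. The algorithm of Khachiyan and Todd \cite{KT} finds a nearly maximal ellipsoid in $C$. (A starting point for it is found by the ellipsoid method, after moving every facet inward by $b/2$.) Both are deterministic and use a number of arithmetic operations polynomial in $d$, $m$ and $\log(1/b)$.

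\begin{theorem}\label{thm:poly}
There is a deterministic algorithm with regret at most $20\,d\log(80d/\epsilon)$ whose number of arithmetic operations in each period is polynomial in $d$ and $\log(1/\epsilon)$.
\end{theorem}

\begin{proof}
Let $\eta=1/(20d)$ and $b=\eta\epsilon/2$. The algorithm keeps a polytope $C$, initially $[-2,2]^d$, and the center $z$ of a nearly maximal ellipsoid in $C$. It guesses $x_t=u_t^\top z$ and, after the feedback, finds $p\in C$ with $f_t(p)\ge\max_Cf_t-\epsilon/2$. If $f_t(p)\ge\epsilon/2$, it \emph{cuts}: it replaces $C$ by $C\cap\{f_t\ge-b\}$ and recomputes $z$. Otherwise it changes nothing.

The polytope always contains $\theta+bB$, so every mistake causes a cut. In a cut, the map $y\mapsto(y+\eta p)/(1+\eta)$ sends the new polytope into $C\cap\{f_t\ge0\}$. Since $f_t(z)=0$, Lemma~\ref{lem:tke} shows that $\mu$ is multiplied by at most $0.9(1+\eta)^d<0.95$. Now $\mu$ starts at $2^d$ and stays at least $b^d$. So there are at most $20\,d\log(2/b)=20\,d\log(80d/\epsilon)$ cuts. This bounds the regret. It also bounds the number of inequalities ever added to $C$, and hence the running time.
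\end{proof}

\appendix
\section{Deferred Proof of Lemma~\ref{lem:tke}}\label{app:tke}

The statement is affinely invariant, so assume that the nearly maximal ellipsoid is $B$. Then $\mu:=\mu(C)\le1/0.99$. Take any ellipsoid $a+MB\subseteq C\cap H$, with $M$ symmetric and positive definite. It suffices to show that $\det M\le\frac89\mu^2$, since $\frac89\mu<0.9$.

\emph{Case 1: some eigenvalue of $M$ is at most $1/2$.} By convexity, $C$ contains the ellipsoid $\frac a2+\frac{I+M}2B$. Every $s>0$ satisfies $s\le(\frac{1+s}2)^2$, and if $s\le1/2$ then $s\le\frac89(\frac{1+s}2)^2$. Multiplying over the eigenvalues of $M$ gives $\det M\le\frac89\bigl(\det\frac{I+M}2\bigr)^2\le\frac89\mu^2$.

\emph{Case 2: all eigenvalues of $M$ exceed $1/2$.} The origin lies on the boundary of $H$, so it is not interior to $a+MB$. Thus $\norm{M^{-1}a}\ge1$, and $a^\top M^{-1}a=(M^{-1}a)^\top M(M^{-1}a)\ge1/2$. The matrix $Q=M+\frac14aa^\top$ therefore satisfies
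\[
\det Q=\bigl(1+\tfrac14a^\top M^{-1}a\bigr)\det M\ge\tfrac98\det M.
\]
The body $C$ is an intersection of halfspaces $\{y:v^\top y\le1\}$. Each of them contains $B$ and $a+MB$, so $\norm v\le1$ and $\norm{Mv}\le1-v^\top a$. Hence
\[
v^\top Qv\le1-v^\top a+\tfrac14(v^\top a)^2=\bigl(1-\tfrac12v^\top a\bigr)^2 .
\]
Since $v^\top a\le1$, this gives $\frac12v^\top a+\norm{Q^{1/2}v}\le1$. So $C$ contains the ellipsoid $\frac a2+Q^{1/2}B$, and $\det M\le\frac89\det Q\le\frac89\mu^2$. \qed

\end{document}
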